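\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\dB}{\mathfrak d_{B/F}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
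\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rational points, CM points and the Brauer--Manin obstruction on quaternionic Shimura varieties of large discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Shimura variety of level one parametrizing QM-abelian varieties has, over a number field $k$, either a rational CM point or an algebraic Brauer--Manin obstruction, and we decide which. The only hypothesis is that the discriminant of the quaternion algebra exceeds a power of the discriminant of $k$, with exponent depending only on the dimension and on $[k:\Q]$.
\end{abstract}

\section{Introduction}

By a theorem of Mazur \cite{Mazur}, the only $\Q$-rational points of the modular curve $X_0(p)$ for a prime $p>163$ are its cusps. Over a larger number field, elliptic curves with complex multiplication may provide points for infinitely many $p$. Momose \cite{Momose} classified the possible isogeny characters, and Larson--Vaintrob \cite{LV} proved under the generalized Riemann hypothesis that infinitely many $p$ occur only over fields containing the Hilbert class field of an imaginary quadratic field.

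For Shimura curves, the discriminant of the quaternion algebra plays the role of the level. Jordan \cite{Jordan}, Skorobogatov \cite{Sko}, Rotger--de Vera-Piquero \cite{RdVP} and Arai \cite{Arai16,Arai18} gave sufficient conditions for the set of rational points, or the Brauer--Manin set, to be empty. Over a fixed imaginary quadratic field of class number greater than one, only finitely many of these curves have a rational point, by Jordan \cite[Theorem 6.6]{Jordan} and Arai \cite[Theorem 1.1]{Arai14}.

Now let $F$ be a totally real field of degree $d$ and $B$ a totally indefinite division quaternion algebra over $F$, of discriminant $\dB$. Let $M^B$ be the associated PEL Shimura variety of level one, which has dimension $d$. Matsuda \cite[Theorem 1.1]{Mat24} proved that $M^B(\A_k)^{\Br_1}=\varnothing$ under three assumptions. First, $k$ contains the normal closure of $F$. Second, $k$ has a prime $\fr$, of residue characteristic $r$, such that
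\begin{equation}\label{star}
\begin{gathered}
r\nmid 2D_FN(\dB),\qquad \text{the absolute inertia degree of $\fr$ is odd},\\
\text{and $F(\sqrt{-r})$ does not split $B$}.
\end{gathered}
\end{equation}
Here $D_L$ denotes the absolute value of the discriminant of a number field $L$. Third, $\dB$ has a prime factor $\fp$ outside a finite set depending on $F$, $k$ and $\fr$, and the primes of $k$ with the same residue characteristic as $\fp$ satisfy a parity condition on their inertia degrees.

We remove these assumptions when $\dB$ is large, and obtain a necessary and sufficient condition. Let $E$ be a CM field and $\Phi$ a CM type of $E$, with reflex field $E^r$ and reflex norm $N_\Phi$. We write $H(E,\Phi)$ for the unramified abelian extension of $E^r$ attached to the group of fractional ideals $\mathfrak b$ such that $N_\Phi(\mathfrak b)=\beta O_E$ for some $\beta$ with $\beta\bar\beta=N(\mathfrak b)$. This is the class field of Shimura--Taniyama \cite{ST}. If $E$ is imaginary quadratic, it is the Hilbert class field of $E$.

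\begin{theorem}\label{main}
For all $n,d\ge1$ there is an effectively computable $C=C(n,d)$ with the following property. Let $k$ be any number field of degree $n$, let $F$ be any totally real field of degree $d$, and let $B/F$ be a totally indefinite division quaternion algebra with
\[
N(\dB)>(2D_k)^C .
\]
Then the following are equivalent.
\begin{enumerate}
\item[(a)] $M^B(\A_k)^{\Br_1}\ne\varnothing$.
\item[(b)] $M^B(k)\ne\varnothing$.
\item[(c)] $M^B(k)$ contains a CM point.
\item[(d)] There are a totally imaginary quadratic extension $E/F$ splitting $B$ and a CM type $\Phi$ of $E$ such that $H(E,\Phi)\subseteq k$.
\end{enumerate}
\end{theorem}

Thus, for fixed $F$ and $k$, the Brauer--Manin obstruction is the only obstruction to the Hasse principle on $M^B$ for all but finitely many $B$. At most $2^n$ fields $E$, independent of $B$, have to be tried in (d), and none if $k$ contains no CM field. The threshold depends on $F$ only through its degree. Section \ref{sec:CM} gives counterexamples to the Hasse principle in every dimension.

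The proof uses, at one step, the zero-free half-plane for Hecke $L$-functions obtained in recent preprints \cite{OpenAI,Liu}; we state it as Theorem \ref{QRH}. The following version does not depend on that result.

\begin{theorem}\label{elementary}
Let $y$ be either a prime factor of $N(\dB)$ not dividing $2D_k$, or the norm of a prime $\fr$ of $k$ satisfying \eqref{star}. If $N(\dB)>(2D_ky)^C$, where $C=C(n,d)$ is effectively computable, then \textup{(a)--(d)} are equivalent.
\end{theorem}

Taking the least admissible prime factor for $y$, one sees that the half-plane is needed in Theorem \ref{main} only when $N(\dB)$ has a bounded number of prime factors not dividing $2D_k$. Using the half-plane again, we can describe all the rational points when $B$ has no nontrivial torsion, and in a much larger range.

\begin{theorem}\label{allCM}
Assume that $\pm1$ are the only roots of unity in $B$. If $N(\dB)>C(\log 3D_k)^C$, where $C=C(n,d)$ is effectively computable, then every point of $M^B(k)$ is a CM point.
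\end{theorem}

We do not know whether the first hypothesis of Theorem \ref{allCM} can be dropped. For general $B$ we prove only that a non-CM point has very large conductor (Proposition \ref{conductor}). Nor do we know whether Theorem \ref{main} holds with a polylogarithmic threshold.

As in \cite{Jordan,Sko,Mat24}, we study the canonical characters through a Shimura covering. Their division into a CM case and a supersingular case goes back to Momose; see also \cite{AM,Mat23}. The appearance of CM class fields in higher dimension, and the exclusion of the supersingular case by an effective Chebotarev theorem, follow the pattern of \cite{LV}. Three further arguments are needed here. We apply reciprocity to almost prime elements produced by a sieve, in place of generators of powers of prime ideals, so that the class number and the regulator do not enter the bound. We compare $d+1$ Weil numbers to obtain uniformity in $F$ and an actual CM type. Finally, we realize that CM type by a $k$-rational point of $M^B$ itself.

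\medskip
\textit{Notation.}
Number fields are subfields of $\Qbar\subset\C$. Their ideals are compared after extension to the ring $\Zbar$ of algebraic integers, and $N(\fa)$ is the absolute norm. The field $k$ has degree $n$ and normal closure $\tilde k$, and $\Sigma$ is the set of its embeddings into $\Qbar$. The product of the rational primes dividing $N(\dB)$ is $\Delta'$, so that $\Delta'\le N(\dB)\le\Delta'^d$. We put
\[
e=\operatorname{lcm}\{j:\phi(j)\le 2d\},\qquad m=e^2 .
\]
The letter $C$ denotes effectively computable positive constants depending only on $n$ and $d$, not always the same, and ``bounded'' means bounded by such a constant. In statements involving an integer $\nu$, the letter $c$ is used in the same way for constants depending only on $\nu$. By Hensel's bound on the different, $D_L\le(2Q)^c$ if $L$ has degree $\nu$ and is unramified outside the prime factors of $Q$.

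Frobenius elements are arithmetic. A Galois character of a local field $L$ is also viewed as a character of $L^*$, through the reciprocity map taking uniformizers to Frobenius elements. The group $\Br_1$ is the kernel of $H^2(M^B_k,\mathbb G_m)\to H^2(M^B_{\Qbar},\mathbb G_m)$. A CM point is a special point of the Shimura variety.

\section{The Shimura coverings and their local characters}\label{sec:local}

We recall the description of $M^B$ from \cite[Section 2]{Mat24} and \cite[Section 3]{Mat23}. One fixes a positive involution $*$ of $B$, a $*$-stable maximal order $O_B$, a free $O_B$-module $\Lambda$ of rank one, and a nondegenerate alternating $(O_B,*)$-pairing $\psi$ on $\Lambda$. Our results hold for all such choices. The algebra $B'=\End_B(\Lambda\otimes\Q)$ is isomorphic to $B$, its order $O_{B'}=\End_{O_B}\Lambda$ is maximal, and
\begin{equation}\label{adjoint}
\psi(gx,gy)=\psi(x,\Nrd(g)y)\qquad(g\in B'^*).
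\end{equation}
Let $G_0$ be the $\Q$-group of elements of $B'^*$ with reduced norm in $\mathbb G_m$. The Shimura datum is $(G_0,X_0)$, where $X_0$ is the $G_0(\R)$-conjugacy class of an $\R$-algebra map $h_0\colon\C\to B'\otimes\R$. Put $K=G_0(\A_f)\cap\hat O_{B'}^*$.

For an open subgroup $K'\subseteq K$, the canonical model $M^B_{K'}$ is a normal projective variety over $\Q$. It is the coarse moduli space of quadruples $(A,i,\lambda,\eta K')$. Over an algebraically closed field, $A$ is an abelian variety of dimension $2d$, $i$ is an action of $O_B$, $\lambda$ is a polarization inducing $*$, and $\eta\colon\Lambda\otimes\hat\Z\to\hat TA$ is an $O_B$-linear symplectic isomorphism. Here ``symplectic'' allows a scalar factor. We have $M^B=M^B_K$.

\begin{lemma}\label{weil}
Let $(A,i,\lambda)$ be a triple as above over an algebraically closed field, or the geometric special fibre of such a triple with good reduction. Let $\dagger$ be the Rosati involution, and let $\pi\in\End_{O_B}A$ satisfy $\pi^\dagger\pi=Q$ for a positive integer $Q$. Then $a=\pi+\pi^\dagger$ lies in $O_F$, and one of the following holds.
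\begin{enumerate}
\item $a^2=4Q$ and $\pi\in F$.
\item $4Q-a^2$ is totally positive, and no prime $\fp\mid\dB$ whose residue characteristic is invertible in the base field splits in $F(\pi)$.
\end{enumerate}
If $Q=1$, then $\pi^e=1$.
\end{lemma}

\begin{proof}
Let $\ell$ be invertible in the base field. By \eqref{adjoint}, $\pi$ acts on $V_\ell A$ as an element of $B'\otimes\Q_\ell$ with reduced norm $Q$ and reduced trace $a$. So $a\in F\otimes\Q_\ell$. Since $\End(A)\otimes\Q_\ell$ acts faithfully, $a\in F$, and $a$ is integral because $\pi$ and $\pi^\dagger$ are.

Put $y=\pi-\pi^\dagger$, so that $y^\dagger y=4Q-a^2$. If $y=0$ we are in case 1. Otherwise the positivity of $\dagger$ gives $\tr_{F/\Q}(b^2(4Q-a^2))>0$ for all $b\in F^*$, so $4Q-a^2$ is totally positive. For $\fp$ as in case 2, the algebra $F(\pi)\otimes_FF_\fp$ embeds in the division algebra $B'_\fp$, and hence is a field. Finally, if $Q=1$, Kronecker's theorem shows that $\pi$ is a root of unity, and its degree is at most $2d$.
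\end{proof}

Let $\fp\mid\dB$ be a prime above $p$, and let $\fP$ be the two-sided prime of $O_B$ above it. The group $K$ acts on the line $\Lambda/\fP\Lambda$ over the field $\F_\fP=O_B/\fP$ by a character $g\mapsto\tilde g$. Let $K_\fp$ and $\Gamma_\fp\subseteq\F_\fP^*$ be the kernel and the image of $g\mapsto\tilde g^m$, and put $Y_\fp=M^B_{K_\fp}$. This variant of the Shimura covering of \cite{Sko,Mat24} requires no condition on $\fp$.

\begin{proposition}
The map $Y_\fp\to M^B$ is an \'etale torsor under the constant cyclic group $\Gamma_\fp$.
\end{proposition}

\begin{proof}
The group $K/K_\fp=\Gamma_\fp$ acts on $Y_\fp$ over $\Q$ with quotient $M^B$. If $g\in K$ fixes the class of $(A,i,\lambda,\eta K_\fp)$, then $g\in\eta^{-1}u\eta K_\fp$ for an automorphism $u$ of $(A,i,\lambda)$. Lemma \ref{weil} gives $u^e=1$, so $g\in K_\fp$. Hence the action is free.
\end{proof}

Let $L$ be a field of characteristic zero and $x\in M^B(L)$. The fibre of $Y_\fp$ at $x$ defines a character $\varphi_{x,\fp}\colon G_L\to\Gamma_\fp$. Represent $x$ by $(A,i,\lambda,\eta K)$ over $\bar L$. The pairs $(\sigma,f)$, with $\sigma\in G_L$ and $f\colon{}^\sigma(A,i,\lambda)\to(A,i,\lambda)$ an isomorphism, form an extension $\tilde G_x$ of $G_L$ by $\Aut(A,i,\lambda)$. It acts on $\hat TA$ by $f\circ\sigma$, which gives a homomorphism
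\[
\tilde G_x\to K,\qquad(\sigma,f)\mapsto\eta^{-1}f\sigma\eta .
\]
Let $\rho_\fp\colon\tilde G_x\to\F_\fP^*$ be its composite with $g\mapsto\tilde g$; this is the canonical character. Since $\sigma$ sends the class of $(A,i,\lambda,\eta K_\fp)$ to that of $(A,i,\lambda,f\sigma\eta K_\fp)$, we have
\begin{equation}\label{phirho}
\varphi_{x,\fp}(\sigma)=\rho_\fp(\sigma,f)^m .
\end{equation}
Already $\rho_\fp^e$ factors through $G_L$, and $e$ is even. So $\varphi_{x,\fp}$ is trivial when $L$ is an archimedean local field.

Now let $L$ be a finite extension of $\Q_q$ with residue field of order $Q$. Then $A$ has potentially good reduction. Indeed, the rational character group of the toric part of a semistable reduction is a module over a division algebra of dimension $4d$ over $\Q$, and has dimension at most $2d$. Let $A_0$ be the geometric special fibre.

Suppose that $\sigma$ is a Frobenius element (respectively, lies in the inertia group). Then ${}^\sigma A$ reduces to $A_0^{(Q)}$ (respectively, to $A_0$). Therefore, as in \cite{SerreTate}, a pair $(\sigma,f)$ acts on all $T_\ell A=T_\ell A_0$, $\ell\ne q$, through one endomorphism $\pi(\sigma,f)$ of $A_0$. It is the Frobenius morphism followed by the reduction of $f$ (respectively, the reduction of $f$). It is $O_B$-linear and satisfies $\pi^\dagger\pi=Q$ (respectively, $\pi^\dagger\pi=1$). We fix a pair $(\Frob,f)$ and let $a_x\in O_F$ be the corresponding element $\pi+\pi^\dagger$. Lemma \ref{weil} and \eqref{phirho} give the following.

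\begin{lemma}\label{away}
All conjugates of $a_x$ have absolute value at most $2\sqrt Q$. Let $\fp\mid\dB$ be prime to $q$.
\begin{enumerate}
\item The character $\varphi_{x,\fp}$ is unramified, and $\rho_\fp(\Frob,f)$ is a root of $T^2-a_xT+Q$ in $\F_\fP$.
\item If $a_x^2\ne4Q$, then $\fp$ does not split in $F(\sqrt{a_x^2-4Q})$.
\end{enumerate}
\end{lemma}

At the places above $p$ we bound the exponents of the character, without any condition on the inertia degree.

\begin{lemma}\label{atp}
Let $L/\Q_p$ be finite, with ramification index $e_L$ and residue field $\F_L$ of degree $f_L$. Assume that $p>me_L+1$, let $x\in M^B(L)$, and fix an embedding $\F_\fP\subset\overline\F_p$. Then there are integers $0\le w_\tau\le me_L$ such that
\[
\varphi_{x,\fp}(u)=\prod_{\tau\colon\F_L\to\overline\F_p}\tau(u)^{-w_\tau}\qquad(u\in O_L^*).
\]
\end{lemma}

\begin{proof}
Let $I$ be the inertia group and $\tilde I\subseteq\tilde G_x$ its inverse image. The homomorphism $\pi\colon\tilde I\to\Aut(A_0,i,\lambda)$ has finite image of exponent dividing $e$. Its kernel $J$ meets $\Aut(A,i,\lambda)$ trivially. Choose a finite extension of $L$ over which the triple has a model with good reduction. Then $J$ contains the pairs supplied by that model on its inertia group. So $J$ maps isomorphically onto an open normal subgroup of $I$, with quotient of exponent dividing $e$. As $p\nmid e$, this quotient is tame, hence cyclic of order dividing $e$.

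Let $\varpi$ be a uniformizer of $L$ and put $L'=L^{\mathrm{nr}}(\varpi^{1/e})$. The pairs in $J$ above $G_{L'}$ form a continuous descent datum, so $(A,i,\lambda)$ descends to $L'$. The group $G_{L'}$ acts trivially on $T_\ell A$ for $\ell\ne p$, so this model has good reduction. It acts on the quotient $T_pA/\fP T_pA$ of $A[p]$ through $\rho_\fp|_J$.

Let $\theta_t$ and $\theta'_t$ be the fundamental characters of level $t$ of $I$ and of $G_{L'}$, so that $(\theta'_t)^e=\theta_t$ on $G_{L'}$. Raynaud's theorem \cite[Corollaire 3.4.4]{Raynaud} says that inertia acts on a Jordan--H\"older factor of the generic fibre of a finite flat commutative group scheme killed by $p$ through a product of fundamental characters, with exponents between $0$ and the absolute ramification index. Hence
\[
\rho_\fp|_{G_{L'}}=(\theta'_t)^{b},\qquad b=\sum_{j=0}^{t-1}b_jp^j,\qquad 0\le b_j\le ee_L .
\]
By repeating the digits we may assume that $f_L\mid t$. For $(\sigma,f)\in\tilde I$, the power $(\sigma,f)^e$ is the element of $J$ above $\sigma^e\in G_{L'}$. Therefore
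\[
\varphi_{x,\fp}(\sigma)=\theta'_t(\sigma^e)^{eb}=\theta_t(\sigma)^{eb}.
\]
The digits $eb_j$ of $eb$ are at most $me_L\le p-2$. Since $\varphi_{x,\fp}$ is a character of $G_L$, its restriction to $I$ equals its own $p^{f_L}$-th power. So the digits have period $f_L$, and $\varphi_{x,\fp}|_I=\prod_{j<f_L}\theta_{f_L}^{eb_jp^j}$. Finally, $\theta_{f_L}(u)$ is the residue class of $u^{-1}$ \cite[\S1.5]{Serre72}.
\end{proof}

\section{Auxiliary primes of small norm}\label{sec:primes}

We first produce short relations in the class group, with generators of small height.

\begin{lemma}\label{sieve}
Let $L$ be a number field of degree $\nu$, $\fa$ a nonzero integral ideal, and $b$ a positive integer. Let $\xi\in\fa$ be such that $\xi\fa^{-1}$ is prime to $b$, and let $z\ge2D_LbN(\fa)$. Then there is $\alpha\in\xi+b\fa$, of positive norm and with all conjugates of absolute value at most $z^c$, such that
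\[
\alpha O_L=\fa\,\fq_1\cdots\fq_s,\qquad 1\le s\le c,
\]
where each $N(\fq_i)$ is a rational prime in $(z,z^c]$.
\end{lemma}

\begin{proof}
Put $b_0=\nu!\,bN(\fa)$ and $b_1=b_0^2$. By the Chinese remainder theorem there is $\alpha_0\in\xi+b\fa$ with $\alpha_0\fa^{-1}$ prime to $b_0$. Both properties depend only on the class of $\alpha_0$ modulo $b_1O_L\subseteq b_0\fa$. By Minkowski's second theorem, $O_L$ has a basis whose conjugates have absolute value at most $cD_L^{1/2}$. The discriminant of an element is a nonzero polynomial of degree less than $\nu^2$ in its coordinates, so it cannot vanish on a grid with $\nu^2$ points on each side. We may thus assume that $L=\Q(\alpha_0)$ and that the conjugates of $\alpha_0$ have absolute value at most $z^c$.

Let $g(T)=N_{L/\Q}(T+\alpha_0)$. Let $y\le z^c$ be the maximum of $z$, $b_1$, $|\operatorname{disc}g|$ and the absolute values of the conjugates of $\alpha_0$. For a prime $\ell\nmid b_1$, the number $\omega(\ell)$ of roots of $g(b_1T)$ modulo $\ell$ satisfies $\omega(\ell)\le\nu<\ell$. By Mertens' theorem this is a sieve problem of dimension at most $\nu$, with constants depending only on $\nu$. The remainder for a squarefree modulus $j$ is at most $j$. The fundamental lemma \cite[Lemma 6.3]{IK} therefore gives $u=u(\nu)$ such that at least
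\[
\frac Z2\prod_{\ell\le y,\ \ell\nmid b_1}\Bigl(1-\frac{\omega(\ell)}\ell\Bigr)-y^{2u}\ \ge\ \frac{Z}{c(\log y)^\nu}-y^{2u}
\]
integers $t\in(Z,2Z]$ make $g(b_1t)$ free of prime factors $\ell\le y$, $\ell\nmid b_1$. This is positive when $Z\ge y^2$ is a suitable power of $y$, with exponent depending only on $\nu$. Take such a $t$ and put $\alpha=\alpha_0+b_1t$.

Every conjugate of $\alpha$ has real part greater than $b_1$, so $N_{L/\Q}(\alpha)>N(\fa)$. A prime factor $\fq$ of $\alpha\fa^{-1}$ lies above a prime $\ell>y$. Such an $\ell$ does not divide $[O_L:\Z[\alpha_0]]$, and $\alpha_0\equiv-b_1t\pmod\fq$, so $N(\fq)=\ell$. Since $N_{L/\Q}(\alpha)\le y^c$, there are at most $c$ such factors, counted with multiplicity.
\end{proof}

Unless stated otherwise, we use this lemma with $b=1$. The analytic input is the following.

\begin{theorem}[{\cite[Theorem 17.1]{Liu}}]\label{QRH}
For every number field and every Hecke character $\chi$ of finite order, $L(s,\chi)$ has no zero with $\operatorname{Re}s>31/32$.
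\end{theorem}

The first result of this kind, over $\Q$ and $\Q(\sqrt{-3})$, is due to OpenAI \cite{OpenAI}. The statement above is attributed in \cite{Liu} to Cureton and Thorner, and Liu proves it with a constant smaller than $7/8$. Any absolute constant less than $1$ would serve us. The method of \cite{LO} gives the following consequence.

\begin{lemma}\label{cheb}
Let $L/\Q$ be Galois of degree $\nu$ and unramified outside the prime factors of a positive integer $Q$. Every $g\in\Gal(L/\Q)$ is a Frobenius element at some prime $q\nmid Q$ with $q\le c(\log3Q)^c$.
\end{lemma}

\begin{proof}
Let $L_0$ be the fixed field of $g$. View a character $\chi$ of $\langle g\rangle$ as a primitive Hecke character of $L_0$. The product of $D_{L_0}$ and the norm of its conductor is at most $D_L\le(2Q)^c$. By Theorem \ref{QRH} and the partial fraction expansion \cite[Proposition 5.7]{IK}, the logarithmic derivative of $L(s,\chi)$ is $O_\nu(\log(3Q(|s|+1)))$ on the line $\operatorname{Re}s=63/64$. Moving a Mellin integral to this line gives, for $X\ge2$,
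\[
\sum_{\fq,\,j\ge1}\chi(\fq)^j\log N(\fq)\exp(-N(\fq)^j/X)=\delta_\chi X+O_\nu(X^{63/64}\log3Q),
\]
where $\delta_\chi$ is $1$ for trivial $\chi$ and $0$ otherwise. The terms for which $N(\fq)^j$ is not a rational prime, divides $Q$, or exceeds $X^2$ are absorbed by the error term. Take $X=c(\log3Q)^{64}$ with $c$ large. By orthogonality, one of the remaining primes $\fq$ has Frobenius $g$, and we take $q=N(\fq)$.
\end{proof}

Call a prime $\fq$ of $k$ \emph{simple} if $N(\fq)$ is a rational prime not dividing $D_k$. A \emph{test family} consists of $d+1$ simple primes $\fq_0,\dots,\fq_d$ whose norms $q_0,\dots,q_d$ are distinct and greater than $4d^2+1$.

\begin{lemma}\label{family}
There is a test family with all $q_i\le(2D_k)^C$. For a prime $\ell\nmid2D_k$, there is a test family with $\left(\frac{-q_i}\ell\right)=1$ and $q_i\le(2D_k\ell)^C$ for all $i$. Using Theorem \ref{QRH}, the last bound may be replaced by $C(\log3D_k\ell)^C$.
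\end{lemma}

\begin{proof}
For the first assertion, apply Lemma \ref{sieve} $d+1$ times to the unit ideal of $k$, each time with $z$ larger than $4d^2+1$ and than the primes already found. For the second, if $\ell\equiv1\pmod4$, do the same in $k(\sqrt\ell)$. If $\ell\equiv3\pmod4$, work in $k$ with $b=\ell$ and $N_{k/\Q}(\xi)\equiv-1\pmod\ell$; such a $\xi$ exists because $\ell$ is unramified. Then some prime factor of $N_{k/\Q}(\alpha)$ is a nonresidue modulo $\ell$, as required.

For the last assertion, $\tilde k$ is linearly disjoint from the quadratic subfield of $\Q(\zeta_\ell)$. Apply Lemma \ref{cheb} repeatedly to their compositum, with $Q$ the product of $(4d^2+1)!\,D_k\ell$ and the primes already found.
\end{proof}

\section{The canonical characters of adelic points}\label{sec:global}

We begin by restating condition (d) in terms of $k$. For $w\in\Z^\Sigma$ put $\alpha^w=\prod_\sigma\sigma(\alpha)^{w_\sigma}$, and for $\Psi\subseteq\Sigma$ put $N_\Psi(\alpha)=\prod_{\sigma\in\Psi}\sigma(\alpha)$. We use the same notation for ideals.

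\begin{lemma}\label{types}
Let $E/F$ be a totally imaginary quadratic extension. The CM types $\Phi$ of $E$ with $E^r\subseteq k$ correspond bijectively to the subsets $\Psi\subseteq\Sigma$ such that
\begin{equation}\label{Psi}
\tau\Psi=\Psi\quad(\tau\in G_E),\qquad \tau\Psi=\Sigma\setminus\Psi\quad(\tau\in G_F\setminus G_E),
\end{equation}
and then $N_\Psi=N_\Phi\circ N_{k/E^r}$. Let $J_\Psi$ be the group of fractional ideals $\fa$ of $k$ such that $N_\Psi(\fa)=(\beta)$ for some $\beta\in E$ with $\beta\bar\beta=N(\fa)$. Then $J_\Psi$ contains the principal ideals, and it contains all ideals if and only if $H(E,\Phi)\subseteq k$.
\end{lemma}

\begin{proof}
The set $\{\tau\in G_\Q:\tau^{-1}|_E\in\Phi\}$ is stable under $G_E$ on the left and is sent to its complement by $G_F\setminus G_E$. It is stable under $G_k$ on the right exactly when $E^r\subseteq k$, and its restrictions to $k$ then form $\Psi$. This construction is reversible, and the formula for $N_\Psi$ is the definition of the reflex norm. The rest follows from $N_\Psi(\alpha)\overline{N_\Psi(\alpha)}=N_{k/\Q}(\alpha)$ and the compatibility of the Artin map with norms.
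\end{proof}

Note that $\Psi$ determines $E$, as the fixed field of its stabilizer in $G_F$.

We now fix $(x_v)_v\in M^B(\A_k)^{\Br_1}$, assuming that there is such a point. For a prime $\fq$ of $k$ put $a_\fq=a_{x_\fq}$. We call the roots of $T^2-a_\fq T+N(\fq)$ the \emph{Weil numbers of $\fq$}. They are complex conjugate, and all their conjugates have absolute value $N(\fq)^{1/2}$.

Let $S$ be the set of prime factors $p>mn+1$ of $\Delta'$. For $p\in S$, choose a prime $\fp\mid\dB$ above $p$, an embedding $\F_\fP\subset\overline\F_p$, and a ring homomorphism $\iota_p\colon\Zbar\to\overline\F_p$ extending $O_F\to\F_\fP$. For $\fq\nmid p$, Lemma \ref{away} lets us choose a Weil number $\beta_{\fq,p}$ of $\fq$ with $\iota_p(\beta_{\fq,p})=\rho_\fp(\Frob,f)$, where $(\Frob,f)$ is the pair fixed for $x_\fq$.

\begin{lemma}\label{reciprocity}
For each $p\in S$ there is $w(p)\in\{0,\dots,m\}^\Sigma$ such that, for all $\alpha\in O_k$ prime to $p$,
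\[
\iota_p\Bigl(\prod_{\fq\mid\alpha}\beta_{\fq,p}^{\,m\operatorname{ord}_\fq(\alpha)}\Bigr)=\iota_p(\alpha^{w(p)}).
\]
\end{lemma}

\begin{proof}
Identify $\Gamma_\fp$ with $\Z/j$. The cup product of $[Y_\fp]\in H^1(M^B_k,\Z/j)$ with the class of $\alpha$ in $H^1(k,\mu_j)$ gives an element of $\Br_1$. Its invariant at $x_v$ is $\varphi_{x_v,\fp}(\alpha)/j$, up to a sign independent of $v$ \cite[Chapter XIV, \S1]{SerreLF}. Hence $\prod_v\varphi_{x_v,\fp}(\alpha)=1$ in $\Gamma_\fp$.

By Lemma \ref{away}, the places not above $p$ contribute the left-hand side. For $v\mid p$, each embedding of the residue field of $v$ into $\overline\F_p$ is induced by $\iota_p\circ\sigma$ for exactly $e_{k_v}$ elements $\sigma\in\Sigma$. Distribute each exponent of Lemma \ref{atp} among these $\sigma$, in parts at most $m$. The places above $p$ then contribute $\iota_p(\alpha^{w(p)})^{-1}$.
\end{proof}

The sieve turns these congruences into equalities of ideals, simultaneously for most $p$.

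\begin{proposition}\label{equality}
For every prime $\fq$ of $k$ there is a positive integer $R_\fq\le(2D_kN(\fq))^C$, divisible by $N(\fq)$, such that
\[
(\beta_{\fq,p})^m=\fq^{w(p)}\qquad\text{for all $p\in S$ not dividing $R_\fq$.}
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{sieve} with $\fa=\fq$ and $z=2D_kN(\fq)$, obtaining $\alpha O_k=\fq\fq_1\cdots\fq_s$. Consider the algebraic integers
\[
(\beta\beta_1\cdots\beta_s)^m-\alpha^w,
\]
where $\beta,\beta_1,\dots,\beta_s$ run over the Weil numbers of $\fq,\fq_1,\dots,\fq_s$ and $w$ runs over $\{0,\dots,m\}^\Sigma$. Their number is bounded, their degrees are at most $n!\,d\,2^{s+1}$, and their conjugates have absolute value at most $z^C$. Let $R_\fq$ be the product of $N_{k/\Q}(\alpha)$ and the absolute norms of those which are nonzero.

If $p\in S$ does not divide $R_\fq$, the congruence of Lemma \ref{reciprocity} for $\alpha$ is an equality in $\Zbar$. The residue characteristics of $\fq_1,\dots,\fq_s$ differ from the residue characteristic $q$ of $\fq$. Comparing the parts of the two sides above $q$ proves the assertion.
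\end{proof}

We have no control over the primes ramified in $F$. The next lemma makes up for this.

\begin{lemma}\label{kummer}
Let $\fq_0,\dots,\fq_d$ be a test family. Suppose that each $\fq_i$ has a Weil number $\beta_i$ such that the ideal $(\beta_i)$ is stable under $G_{\tilde k}$. Then, for some $i$, the prime $q_i$ is unramified in $\Q(a_{\fq_i})$.
\end{lemma}

\begin{proof}
For $\tau\in G_{\tilde k}$, the number $\tau\beta_i/\beta_i$ is a unit all of whose conjugates have absolute value $1$. So it is a root of unity, of degree at most $4d^2$. Hence $\beta_i^M\in\tilde k$ for a positive integer $M$ whose prime factors are at most $4d^2+1$. For $j\ne i$, the prime $q_j$ does not divide $MD_k$, and $\beta_i$ is a unit above $q_j$. Thus $q_j$ is unramified in $\tilde k(\beta_i)$, which contains $a_{\fq_i}$. If every $q_i$ ramified in $\Q(a_{\fq_i})$, adjoining $a_{\fq_0},\dots,a_{\fq_d}$ in turn to $\Q$ would give $d+1$ proper extensions inside $F$. This is impossible.
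\end{proof}

\begin{proposition}\label{core}
Let $X\ge2D_k$, and let $\fq_0,\dots,\fq_d$ be a test family with all $q_i\le X$. Assume one of the following.
\begin{enumerate}
\item[(i)] There is an odd prime $\ell\mid\Delta'$ with $\left(\frac{-q_i}\ell\right)=1$ for all $i$.
\item[(ii)] There is a prime $\fr$ of $k$ satisfying \eqref{star}, with $N(\fr)\le X$.
\end{enumerate}
If $\Delta'>X^C$, then \textup{(a)} implies \textup{(d)}.
\end{proposition}

\begin{proof}
Suppose that $\Psi$ satisfies \eqref{Psi} for some $E$ and that $J_\Psi$ does not contain all ideals. By Minkowski's bound there is an integral ideal outside $J_\Psi$ of norm at most $D_k^{1/2}$. Applying Lemma \ref{sieve} to it, we find a simple prime $\fq_\Psi\notin J_\Psi$ of norm at most $X^C$. Let $\mathcal T$ consist of these primes $\fq_\Psi$, the test family, and, in case (ii), the prime $\fr$. Then $\#\mathcal T\le2^n+d+2$.

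For $C$ large, the squarefree integer $\Delta'$ exceeds $(mn+1)!\prod_{\fq\in\mathcal T}R_\fq$. So some $p\in S$ divides none of these $R_\fq$. Writing $w=w(p)$ and $\beta_\fq=\beta_{\fq,p}$, we have
\begin{equation}\label{ideal}
(\beta_\fq)^m=\fq^w\qquad(\fq\in\mathcal T).
\end{equation}
These ideals are $G_{\tilde k}$-stable. By Lemma \ref{kummer} we may assume that $q=q_0$ is unramified in $\Q(a)$, where $a=a_{\fq_0}$. Put $\beta=\beta_{\fq_0}$.

For a simple prime $\fq$, the ideals $\sigma(\fq)O_{\tilde k}$, $\sigma\in\Sigma$, are proper, and their product $N(\fq)O_{\tilde k}$ is squarefree. So for each $\sigma$ there is a valuation $v_\sigma$ of $\Qbar$ with
\begin{equation}\label{val}
v_\sigma(N(\fq))=1,\qquad v_\sigma(\fq^u)=u_\sigma\quad(u\in\Z^\Sigma).
\end{equation}
In particular $\fq^u$ determines $u$.

\emph{Step 1: $(\beta)\ne(\bar\beta)$.} Otherwise $(\beta)^2=(q)$, and so $w_\sigma=m/2$ for all $\sigma$. By \eqref{ideal}, for every $\fq\in\mathcal T$ we then have $(\beta_\fq)^2=(\bar\beta_\fq)^2=(N(\fq))$, and $N(\fq)$ divides $a_\fq^2$.

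Assume (i). Since $q$ is unramified in $\Q(a)$, the number $a/q$ is integral. Its conjugates have absolute value at most $2/\sqrt q<1$, so $a=0$. But a prime factor of $\dB$ above $\ell$ splits in $F(\sqrt{-q})$, contrary to Lemma \ref{away}.

Assume (ii), and write $N(\fr)=r^j$ with $j$ odd. Since $r$ is unramified in $F$, the number $b=a_\fr/r^{(j+1)/2}$ lies in $O_F$. The conjugates of $b^2$ are at most $4/r\le4/3$. If $b\ne0$, those of $b^2-1$ lie in $(-1,1/3]$, so $b^2=1$ and $r=3$. Thus $a_\fr^2-4r^j$ is $-4r^j$ or $-r^j$. By Lemma \ref{away}, no prime factor of $\dB$ splits in $F(\sqrt{-r})$. So this field splits $B$, contrary to \eqref{star}.

\emph{Step 2: $w$ comes from a CM type.} An automorphism of $\Qbar$ over $\tilde k(a)$ sends $\beta$ to $\beta$ or $\bar\beta$ and preserves $(\beta)$. By Step 1 it fixes $\beta$. Hence $\beta$ lies in $\tilde k(a)$, a field unramified at $q$. Therefore $w_\sigma/m=v_\sigma(\beta)$ is an integer, and so equals $0$ or $1$. Put $\Psi=\{\sigma:w_\sigma=m\}$. For every $\fq\in\mathcal T$, \eqref{ideal} becomes
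\begin{equation}\label{typenorm}
(\beta_\fq)=N_\Psi(\fq),\qquad(\bar\beta_\fq)=N_{\Sigma\setminus\Psi}(\fq).
\end{equation}
The field $E=F(\beta)$ is a totally imaginary quadratic extension of $F$. For $\tau\in G_F$ we have $(\tau\beta)=N_{\tau\Psi}(\fq_0)$, so \eqref{val} and \eqref{typenorm} give \eqref{Psi}.

\emph{Step 3: $E$ and $\Psi$ satisfy \textup{(d)}.} Let $\fq\in\mathcal T$ be simple. The two ideals in \eqref{typenorm} are distinct and $G_E$-stable. As in Step 2, it follows that $\beta_\fq\in E$, and $\beta_\fq\notin F$. Thus $F(\beta_\fq)=E$ and $\fq\in J_\Psi$. By the choice of $\mathcal T$, the group $J_\Psi$ contains all ideals. Finally, any $\fp\mid\dB$ is prime to $q_0$ or to $q_1$, so it does not split in $E$, by Lemma \ref{away}. Hence $E$ splits $B$, and Lemma \ref{types} gives (d).
\end{proof}

\begin{theorem}\label{atod}
Under the hypotheses of Theorem \ref{main}, or of Theorem \ref{elementary}, \textup{(a)} implies \textup{(d)}. Theorem \ref{QRH} is not used in the second case.
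\end{theorem}

\begin{proof}
Recall that $\Delta'\ge N(\dB)^{1/d}$. In the setting of Theorem \ref{elementary}, the first two assertions of Lemma \ref{family} allow us to apply Proposition \ref{core} with $X$ a bounded power of $2D_ky$.

In the setting of Theorem \ref{main} we may assume that $\Delta'>2D_k$, so $\Delta'$ has a prime factor $\ell\nmid2D_k$. The last assertion of Lemma \ref{family} gives (i) with $X=2D_k+C_1(\log3D_k\Delta')^{C_1}$, where $C_1$ is bounded. Let $C_2$ be the constant of Proposition \ref{core}. Then $\Delta'>X^{C_2}$ as soon as $\Delta'$ exceeds a sufficiently large bounded power of $2D_k$.
\end{proof}

\begin{remark}
The parity condition of \cite{Mat24} can be understood as a way of excluding (d). It asks that every prime of $k$ above $p$ have inertia degree an odd multiple of that of $\fp$. Suppose that it holds, that $F\subseteq k$, and that $p\nmid D_k$. The same condition then holds in $\tilde k$. Any $E$ satisfying \eqref{Psi} lies in $\tilde k$, so $\fp$ splits in $E$, and $E$ does not split $B$. The criterion of \cite{Mat24} may of course also apply to some of the finitely many $B/F$ below our threshold.
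\end{remark}

\section{CM theory}\label{sec:CM}

The converse holds for every discriminant. The task is to find a CM point with the prescribed lattice and polarization; compare \cite[Section 4]{Mat24}, where the existence of a suitable polarization is assumed. We use the familiar argument showing that maximal orders in a quaternion algebra ramified at a finite prime are not selective.

\begin{proposition}\label{dtoc}
For all $k$, $F$ and $B$, condition \textup{(d)} implies \textup{(c)}.
\end{proposition}

\begin{proof}
Choose an $F$-embedding $j_0\colon E\to B'$. The type $\Phi$ identifies $E\otimes\R$ with $\C^d$; let $h_\Phi\colon\C\to E\otimes\R$ be the diagonal map. By the Skolem--Noether theorem and the local conjugacy of maximal orders, there is $g=(g_\infty,g_f)\in(B'\otimes_\Q\A)^*$ with
\[
g_\infty^{-1}(j_0h_\Phi)g_\infty=h_0,\qquad g_f^{-1}j_0(O_E)g_f\subseteq\hat O_{B'} .
\]
Since $B$ is a totally indefinite division algebra, $\dB$ has a prime factor $\fp$. The two conditions are preserved if we multiply $g$ by $j_0(\A_E^*)$ on the left or by $(B'_\fp)^*$ on the right. The subgroup $F^*N_{E/F}(\A_E^*)$ has index two in $\A_F^*$. It does not contain $F_\fp^*=\Nrd((B'_\fp)^*)$, because $\fp$ does not split in $E$. We may therefore assume that $\Nrd g\in F^*$.

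By the norm theorem and strong approximation \cite[Chapters 14 and 28]{Voight}, we can write $g=\gamma u$ with $\gamma\in B'^*$, $\Nrd u=1$ and $u_f\in\hat O_{B'}^*$. Put $j=\gamma^{-1}j_0\gamma$. Then $j(O_E)\subseteq O_{B'}$, and $h=jh_\Phi=u_\infty h_0u_\infty^{-1}$ lies in $X_0$.

The point $x=[h,1]\in M^B(\C)$ is special, with reflex field $E^r\subseteq k$. Let $\Psi$ correspond to $\Phi$. By the reciprocity law of the canonical model \cite[Section 12]{Milne}, every $G_k$-conjugate of $x$ has the form $[h,j(N_\Psi(s))]$ for a finite idele $s$ of $k$. Let $\fa$ be the ideal of $s$. By Lemma \ref{types}, we have $N_\Psi(s)=\beta t$ with $\beta\in E^*$, $\beta\bar\beta=N(\fa)$ and $t\in\hat O_E^*$. Then $t\bar t=N_{k/\Q}(s)/N(\fa)\in\hat\Z^*$, so $j(t)\in K$. Moreover $j(\beta)$ lies in $G_0(\Q)$ and fixes $h$. Hence the conjugate equals $x$, and $x\in M^B(k)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{elementary}]
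The implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) is the global reciprocity law. Theorem \ref{atod} gives (a)$\Rightarrow$(d), and Proposition \ref{dtoc} gives (d)$\Rightarrow$(c).
\end{proof}

The obstruction is not accounted for by a lack of local points.

\begin{proposition}
Let $k=\Q(\sqrt{-231})$, and let $F$ be any totally real field unramified at $7$ and $11$. Then $M^B(\A_k)^{\Br_1}=\varnothing$ for all but finitely many $B/F$, while $M^B(\A_k)\ne\varnothing$ for infinitely many $B/F$.
\end{proposition}

\begin{proof}
Suppose that (d) holds. Then $\Psi$ has one element and $E=Fk$. The prime of $k$ above $11$ is generated in $E$ by an element $\beta$ with $\beta\bar\beta=11$. For $a=\beta+\bar\beta$ we get $11\mid a^2$, hence $11\mid a$, and hence $a=0$ because $2\sqrt{11}<11$. So $E=F(\sqrt{-11})$ and $\sqrt{21}\in F$, a contradiction. Theorem \ref{main} now gives the first assertion.

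The field $L=\Q(\sqrt{-3},\sqrt{-7},\sqrt{-11})$ is an unramified biquadratic extension of $k$. Its decomposition groups over $k$ are cyclic, so every $k_v$ contains $\sqrt{-l}$ for some $l\in\{3,7,11\}$. The Chebotarev theorem, applied to complex conjugation in $\Gal(FL/F)$, gives infinitely many primes of $F$ which are inert in all three fields $F(\sqrt{-l})$. Let $B$ ramify only at such primes. Each $\Q(\sqrt{-l})$ has class number one, so it equals $H(E,\Phi)$ for $E=F(\sqrt{-l})$ and the induced CM type. By Proposition \ref{dtoc}, $M^B$ has a point over each $\Q(\sqrt{-l})$, and hence over every $k_v$.
\end{proof}

\section{The rational points without CM}\label{sec:nonCM}

A rational point carries $\ell$-adic representations as well as the canonical characters. We exploit them through a form of Faltings' argument \cite[proof of Satz 5]{Faltings}, combined with an effective Chebotarev theorem in the manner of \cite[\S8]{Serre81}.

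\begin{lemma}\label{FS}
Let $\varrho\colon G_\Q\to\operatorname{GL}(V)$ be a continuous representation over $\Q_2$ of dimension at most $\nu$, unramified outside the prime factors of $Q$. Let $P\colon G_\Q\to\Qbar_2$ be a nonzero function which is a polynomial of degree at most $\nu$ in the matrix entries of $\varrho$. Then $P(g)\ne0$ for a Frobenius element $g$ at some prime $q\nmid Q$ with $q\le c(\log3Q)^c$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the $\Z_2$-span of the image of $\bigoplus_{j=0}^\nu\varrho^{\otimes j}$. It is a $\Z_2$-algebra, free of rank at most $c$, and $P$ is given by a linear form on it. Apply Lemma \ref{cheb} to the field cut out by $G_\Q\to(\mathcal R/2\mathcal R)^*$. We obtain Frobenius elements of the required kind which exhaust the image of this map. By Nakayama's lemma they span $\mathcal R$.
\end{proof}

Let $x\in M^B(k)$ be a point which is not CM. Then $\End^0_BA=F$, for otherwise the Mumford--Tate group would centralize a noncentral element of $B'$ and so be a torus. Hence $\Aut(A,i,\lambda)=\{\pm1\}$, and $\tilde G_x\to K$ induces, for every prime $\fl$ of $F$, a continuous homomorphism
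\[
r_\fl\colon G_k\to(B'_\fl)^*/F_\fl^*\subseteq\PGL_2(\overline{F_\fl}).
\]
Its image is Zariski dense. Indeed, by Faltings' theorems \cite[S\"atze 3 and 4]{Faltings}, the connected monodromy group in $(B'_\fl)^*$ is reductive and has commutant $F_\fl$.

Fix a prime of $F$ above $2$, and write $r$ for the corresponding $r_\fl$. Let $Q_x$ be the product of the rational primes above which $r$ ramifies. If $\fq\nmid2Q_x$, every endomorphism $\pi$ attached to inertia at $\fq$ has reduced trace $\pm2$, so it is $\pm1$ by Lemma \ref{weil}. Thus, for all $\fl$ prime to $N(\fq)$, the map $r_\fl$ is unramified at $\fq$ and
\begin{equation}\label{compatible}
\tr\Ad r_\fl(\Frob_\fq)=a_\fq^2/N(\fq)-1=1+\gamma_\fq+\gamma_\fq^{-1}.
\end{equation}
Here we use the notation of Section \ref{sec:global} with $x_v=x$, and $\gamma_\fq=\beta/\bar\beta$ for a Weil number $\beta$ of $\fq$.

\begin{proposition}\label{conductor}
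If $x\in M^B(k)$ is not a CM point, then $\Delta'\le C(\log3D_kQ_x)^C$.
\end{proposition}

\begin{proof}
Replacing $k$ by $\tilde k$, we may assume that $k/\Q$ is Galois. For $\tau\in G_\Q$ put $r_\fl^\tau(g)=r_\fl(\tau g\tau^{-1})$. Let $\mathcal H\supseteq G_k$ be the group of $\tau$ such that $r_\fl^\tau$ is conjugate to $r_\fl$ in $\PGL_2(\overline{F_\fl})$.

By Goursat's lemma, two Zariski dense homomorphisms into $\PGL_2$ are either conjugate or jointly dense in $\PGL_2^2$. So they are conjugate if and only if their adjoint traces agree. By \eqref{compatible} and the Chebotarev theorem, $\mathcal H$ is independent of $\fl$. For $\tau\in\mathcal H$ the conjugating element is unique, hence $F_\fl$-rational and multiplicative in $\tau$. As in the theory of $\Q$-curves, this extends $r_\fl$ to a homomorphism $\mathcal H\to(B'_\fl)^*/F_\fl^*$. Write $G_\Q=\coprod_{i=1}^s\mathcal H\tau_i$ and $t=[\mathcal H:G_k]$. The $r^{\tau_i}$ are pairwise nonconjugate. Since $\PGL_2$ is simple, their joint image is dense in $\PGL_2^s$.

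For $y\in\PGL_2$, let $\gamma(y)$ be the ratio of its eigenvalues, defined up to inversion. Define
\begin{align*}
P_0(g)&=\prod_{\epsilon\in\{\pm1\}^s}\Bigl(\prod_{i=1}^s\gamma(r^{\tau_i}(g))^{\epsilon_imt}-1\Bigr)&&(g\in G_k),\\
P_U(g)&=\tr\Ad r(g^{2n})-3&&(g\in U),
\end{align*}
where $U$ runs over $\mathcal H/G_k$, and extend these functions to $G_\Q$ by zero. By Zariski density none of them vanishes identically. On $G_k$, the function $P_0$ is a polynomial in the traces of the $\Ad r^{\tau_i}$, and $g^{2n}$ always lies in $G_k$. So all these functions are polynomials of bounded degree in the entries of $\operatorname{Ind}_{G_k}^{G_\Q}(1\oplus\Ad r)$, viewed over $\Q_2$. The summand $1$ supplies the characteristic functions of the cosets.

Lemma \ref{FS} gives Frobenius elements $g_0$ and $g_U$ with $P_0(g_0)\ne0$ and $P_U(g_U)\ne0$. They lie at primes $q_0$ and $q_U$ which do not divide $2D_kQ_x$ and are at most $X=C(\log3D_kQ_x)^C$. Since $g_0\in G_k$, the prime $q_0$ splits completely in $k$, and $g_0$ is a Frobenius element at a prime $\fq_0$ of $k$. If $f_U$ is the order of $U$, then $g_U^{f_U}$ is a Frobenius element at a prime $\fq_U$ of $k$. The numbers
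\begin{equation}\label{numbers}
\prod_i\gamma_{\tau_i\fq_0}^{\epsilon_imt}-q_0^{\,j}\quad(\epsilon\in\{\pm1\}^s,\ |j|\le mn),\qquad\gamma_{\fq_U}^{2n/f_U}-1
\end{equation}
are all nonzero. For $j\ne0$ this follows from $|\gamma_\fq|=1$, and in the other cases from the choice of $g_0$ and $g_U$. Make them integral by multiplying by bounded powers of $q_0$ or $q_U$. Let $R$ be the product of their absolute norms and of the primes $q_0$ and $q_U$. Then $R\le X^C$, and it suffices to show that every $p\in S$ divides $R$.

Suppose that $p\in S$ does not divide $R$, and let $\fp$ be the prime chosen above it. Then $\iota_p$ is defined and nonzero on each number in \eqref{numbers}. Let $\mathcal H_0\supseteq G_k$ be the subgroup of $\mathcal H$ on which $r_\fp$ is represented by units of $O_{B',\fp}$. On such units, the character $y\mapsto\tilde y^2/\Nrd(y)\in\F_\fP^*$ is trivial on scalars. It therefore defines a character $\delta$ of $\mathcal H_0$, and
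\[
\delta(\Frob_\fq)=\iota_p(\beta_{\fq,p}^2/N(\fq))=\iota_p(\gamma_\fq)^{\pm1}\qquad(\fq\nmid2pQ_x).
\]

If $\mathcal H_0\ne\mathcal H$, take a coset $U$ outside $\mathcal H_0$. Then $r_\fp(g_U)$ is represented by a uniformizer $\Pi$ of $B'_\fp$. Since $\Trd\Pi\in\fp O_{F,\fp}$ and $\Nrd\Pi$ is a uniformizer of $F_\fp$, we have $\Pi^2/\Nrd\Pi\equiv-1\pmod\Pi$. Hence $\delta(g_U^{2n})=1$, so $\iota_p$ kills $\gamma_{\fq_U}^{2n/f_U}-1$. This is a contradiction.

If $\mathcal H_0=\mathcal H$, then $\delta|_{G_k}$ is invariant under conjugation by $\mathcal H$. Lemma \ref{reciprocity} with $\alpha=q_0$ gives
\[
\prod_i\delta(\Frob_{\tau_i\fq_0})^{mt}=\prod_{\fq\mid q_0}\delta(\Frob_\fq)^m=\iota_p(q_0)^j,\qquad j=2\sum_\sigma w(p)_\sigma-mn .
\]
As $|j|\le mn$, the map $\iota_p$ again kills a number in \eqref{numbers}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allCM}]
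Suppose that $x\in M^B(k)$ is not a CM point, and let $\fq\nmid2\Delta'$ be a prime of $k$. By Lemma \ref{weil}, an endomorphism $\pi$ attached to inertia at $\fq$ is a root of unity. If $\pi\ne\pm1$, the same lemma shows that no prime factor of $\dB$ splits in $F(\pi)$. Then $F(\pi)$ embeds in $B$, contrary to the hypothesis. Hence $Q_x$ divides $2\Delta'$, and Proposition \ref{conductor} gives $\Delta'\le C(\log6D_k\Delta')^C$. After enlarging $C$, this implies $N(\dB)\le\Delta'^d\le C(\log3D_k)^C$.
\end{proof}

\end{document}
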